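\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{\bf Uniqueness and non-uniqueness of $p$-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

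\begin{document}
\maketitle

\begin{abstract}
We determine when the McKean--Vlasov SDE of $p$-Brownian motion has a unique solution starting from a point. Let $p\ne2$ lie in the range $p>\frac{2d}{d+1}$ of the Barenblatt solution. Among solutions of finite energy, with no time marginals prescribed, there is exactly one path law if and only if $d\ge2$ and $p>\frac32$, and these laws form a nonlinear Markov process. The energy condition cannot be dropped. For $d\ge2$ and $p>2$, the solution path laws with any given initial law are even dense among the laws of all continuous processes with that initial law.
\end{abstract}

\section{Introduction}

Brownian motion is determined by its starting point and its stochastic differential equation (SDE). That its time marginals are given by the heat kernel is a consequence and need not be assumed. Barbu, Rehmeier and R\"ockner \cite{BRR} constructed a counterpart of Brownian motion for the parabolic $p$-Laplace equation
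\begin{equation}\label{pde}
\partial_tu=\divv(|\nabla u|^{p-2}\nabla u),\qquad (t,x)\in(0,\infty)\times\R^d.
\end{equation}
They wrote \eqref{pde} as a nonlinear Fokker--Planck equation, whose McKean--Vlasov SDE is
\begin{equation}\label{sde}
\begin{aligned}
dX(t)&=\nabla(|\nabla u|^{p-2})(t,X(t))\,dt+\sqrt2\,|\nabla u(t,X(t))|^{\frac{p-2}2}\,dW(t),\\
\mathcal L_{X(t)}&=u(t,x)\,dx,\qquad t>0.
\end{aligned}
\end{equation}
Their main result \cite[Theorem 5.2]{BRR} concerns $d\ge2$ and $p>2$. It says that exactly one solution path law has the Barenblatt solution $w^y$ with source $y$ as its time marginals, and that these laws form a nonlinear Markov process in the sense of McKean \cite{McK,RR}. This process is called \emph{$p$-Brownian motion}.

Barbu, Grube, Rehmeier and R\"ockner \cite{BGRR} extended the construction to the Leibenson equation $\partial_tu=\Delta_pu^q$ and obtained strong solutions from positive times on. They assume $q(p-1)>1$, which for \eqref{pde} again means $p>2$, and leave the other regimes open. The study of the radial part by Braun \cite{Br} has the same restriction. Barbu and R\"ockner \cite{BR} solved \eqref{sde} for $p\ge4$ and compactly supported Lipschitz initial densities. In the uniqueness theorems of \cite{BRR,BGRR} the marginals are fixed beforehand. Two questions therefore remain: for which $d$ and $p$ does $p$-Brownian motion exist, and is it determined by \eqref{sde} and its starting point alone? We answer both, in two steps.

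Step 1 is Theorem \ref{main}. It covers every $d\ge1$ and every $p\ne2$ for which the Barenblatt solution exists, that is, $p>\frac{2d}{d+1}$. The marginals are not prescribed. We only require \emph{finite energy}, meaning that $|\nabla u|^p$ is integrable over $(t_1,t_2)\times\R^d$ whenever $0<t_1<t_2<\infty$. The number of such solution path laws starting from a point is
\[
\begin{array}{ll}
\text{one,}&\text{if } d\ge3,\text{ or if } d=2 \text{ and } p>\frac32,\\[2pt]
\text{zero,}&\text{if } d=2 \text{ and } p\le\frac32,\text{ or if } d=1\text{ and }p<2,\\[2pt]
\text{infinite,}&\text{if } d=1\text{ and }p>2.
\end{array}
\]
In the first case the laws form a nonlinear Markov process. This contains \cite[Theorem 5.2]{BRR} and extends $p$-Brownian motion to fast diffusion, where the marginals have heavy tails and the diffusion coefficient is infinite at the source. In self-similar variables the linearized uniqueness problem, which is the hardest part of \cite{BRR}, reduces to ordinary differential equations.

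Step 2, the main part of the paper, is Theorem \ref{wild}. It shows that unconditional uniqueness is false for every pair $(d,p)$ of the first case. There are infinitely many further solutions whose densities are continuous, arbitrarily close to $w^y$, and equal to $w^y$ outside a small ball in space-time. If $p>2$, every initial probability measure admits infinitely many solutions. If moreover $d\ge2$, then \emph{every} continuous process is a limit in law of solutions to \eqref{sde} with the same initial law. For $p>2$ these are solutions in exactly the sense of \cite[Definition 3.1]{BRR}.

Step 2 uses convex integration. Our building block is a parabolic version of the staircase laminates of Faraco \cite{Fa}, by which Colombo and Tione \cite{CT} found solutions of infinite energy to the elliptic $p$-Laplace equation. For \eqref{sde} a distributional solution to \eqref{pde} is not enough, because the drift contains second derivatives of $u$ and has to be integrable. We therefore concentrate the oscillations in time, an idea taken from Cheskidov and Luo \cite{CL}. An oscillation of amplitude $h$ and wavelength $\ell$ has flux of order $(h/\ell)^{p-1}$ and drift of order $h^{-1}(h/\ell)^{p-1}$. If it is switched on just long enough to remove a flux error of size $\delta$, it costs $\delta/h$ in the $L^1$-norm of the drift, however small $\ell$ is. For $\delta_n=4^{-n}$ and $h_n=2^{-n}$, both the costs and the amplitudes are summable.

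Two other kinds of non-uniqueness should be distinguished from ours. Abedi, Bechtold and Rehmeier \cite{ABR} obtain different processes with Barenblatt marginals by changing the SDE. L\"u and R\"ockner \cite{LR} and L\"u \cite{Lu} use convex integration to construct rough drifts for which uniqueness in law fails. Here the equation \eqref{sde} is fixed. We do not determine the smallest power of $|\nabla u|$ whose integrability gives uniqueness, and we make no claim about the Markov property of the solutions from Step 2.

The paper is organized as follows. Section \ref{s2} contains the notions of solution, and Section \ref{s3} treats the Barenblatt solutions. Step 1 is carried out in Section \ref{s4}, with the linearized uniqueness result proved in Section \ref{s5}. Step 2 occupies Section \ref{s6}. Two of its technical arguments are given in Appendices \ref{appA} and \ref{appB}.

\subsection{Notation}
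Throughout, $d\ge1$, $p>\frac{2d}{d+1}$ and $p\neq2$. We set
\[
m=p-1,\qquad p'=\frac p{p-1},\qquad \lambda=p+d(p-2)>0,\qquad A(\xi)=|\xi|^{p-2}\xi,\qquad a[u]=|\nabla u|^{p-2}.
\]
The operators $\nabla$, $\divv$ and $\partial_1$ act on the space variable, and $e_1$ is the first unit vector. We write $\calp$ for the Borel probability measures on $\R^d$, $|D|$ for the Lebesgue measure of a set $D$, and $\pi_t$ for the evaluation of a path at time $t$. Path spaces carry the topology of locally uniform convergence. The constant $C$ may change from line to line. Results of \cite{BRR} are numbered as in its arXiv version.

\section{The McKean--Vlasov SDE and its Fokker--Planck equation}\label{s2}

\begin{dfn}\label{defsol}
Let $\nu\in\calp$.
\begin{enumerate}
\item[(i)] A \emph{solution} to \eqref{sde} with initial law $\nu$ consists of a filtered probability space, an $(\mathcal F_t)$-Brownian motion $W$ and a continuous adapted process $X$ with the following properties. The law of $X(0)$ is $\nu$, and $X(t)$ has a density $u(t)$ for every $t>0$. For a.e.\ $t$, both $u(t)$ and $a[u](t)$ belong to $W^{1,1}_\loc(\R^d)$. For all $T>0$ and all compact $K\subset\R^d$,
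\begin{equation}\label{locint}
\int_0^T\!\!\int_K\big(a[u]+|\nabla a[u]|\big)\,u\,dx\,dt<\infty.
\end{equation}
Finally, the integral form of \eqref{sde} holds almost surely. The law of $X$ is called a \emph{solution path law}.
\item[(ii)] The solution is \emph{integrable} if \eqref{locint} also holds for $K=\R^d$.
\item[(iii)] It has \emph{finite energy} if $|\nabla u|\in L^p((t_1,t_2)\times\R^d)$ for all $0<t_1<t_2<\infty$.
\end{enumerate}
Solutions on $[s,\infty)$ are defined by a shift of time.
\end{dfn}

\begin{rem}
The integrable solutions are the solutions of \cite[Definition 3.1]{BRR}. For $p>2$ the Barenblatt marginals have compact support, so for them (ii) is automatic. For $p<2$ the local condition is needed, since $\int a[w^y]\,w^y\,dx=\infty$ if $p\le\frac{2(d+2)}{d+3}$.
\end{rem}

By It\^o's formula, the densities of a solution satisfy, with $a=a[u]$,
\begin{equation}\label{fpe}
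\int\psi\,u(t)\,dx=\int\psi\,d\nu+\int_0^t\!\!\int\divv(a\nabla\psi)\,u\,dx\,ds,\qquad t>0,\ \psi\in C_c^\infty(\R^d).
\end{equation}
If $u,a\in W^{1,1}_\loc(\R^d)$ and $au$, $u\nabla a$, $a\nabla u$ are locally integrable, then the product rule gives
\begin{equation}\label{ibp}
\int\divv(a\nabla\psi)\,u\,dx=-\int a\nabla u\cdot\nabla\psi\,dx.
\end{equation}
So, under \eqref{locint} and for $A(\nabla u)\in L^1_\loc([0,\infty)\times\R^d)$, equation \eqref{fpe} with $a=a[u]$ is equivalent to
\begin{equation}\label{weak}
\int\psi\,u(t)\,dx=\int\psi\,d\nu-\int_0^t\!\!\int A(\nabla u)\cdot\nabla\psi\,dx\,ds,\qquad t>0,\ \psi\in C_c^\infty(\R^d).
\end{equation}
To pass from densities to processes we use the superposition principle of \cite{Tr} in the form of \cite[Theorem 1.1]{BRS}. The following special case suffices. As usual, the martingale problems on bounded time intervals are concatenated and their solution is represented as a weak solution of the SDE.

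\begin{theorem}[\cite{BRS}]\label{sp}
Let $a\ge0$ be measurable with $a(t)\in W^{1,1}_\loc(\R^d)$ for a.e.\ $t$. Let $u(t)$, $t>0$, be probability densities satisfying \eqref{fpe} and
\begin{equation}\label{growth}
\int_0^T\!\!\int\Big(\frac a{(1+|x|)^2}+\frac{|\nabla a|}{1+|x|}\Big)u\,dx\,dt<\infty\qquad\text{for all }T>0.
\end{equation}
Then $dX=\nabla a(t,X)\,dt+\sqrt{2a(t,X)}\,dW$ has a weak solution with initial law $\nu$ and marginal densities $u(t)$, $t>0$.
\end{theorem}

\section{Point sources and Barenblatt solutions}\label{s3}

The Barenblatt solution with source $y$ is $w^y(t,x)=w(t,x-y)$, where
\[
w(t,x)=t^{-d/\lambda}F(t^{-1/\lambda}x),\qquad
F(\xi)=\Big(C_1-\frac{p-2}p\,\lambda^{-\frac1{p-1}}|\xi|^{p'}\Big)_+^{\frac{p-1}{p-2}},
\]
and $C_1>0$ is fixed by $\int F=1$. We put $w^y(0,x)dx=\delta_y$. The set $\{F>0\}$ is a ball of radius $r_*$. If $p>2$, then $r_*<\infty$. If $p<2$, then $r_*=\infty$ and $F$ decays like $|\xi|^{-p/(2-p)}$, where $\frac p{2-p}>d$. In both cases $F\in C^1(\R^d)$ and $|\nabla F|\in L^p(\R^d)$. Differentiation gives
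\begin{equation}\label{g}
g:=|\nabla F|^{p-2}=\big(c\,|\xi|^{2-p'}-\kappa|\xi|^2\big)_+,\qquad g\nabla F=-\lambda^{-1}\xi F,
\end{equation}
with $c>0$ and $\kappa=\frac{p-2}{p\lambda}$. Hence
\[
\varrho(t,x):=a[w](t,x)=t^{2/\lambda-1}g(t^{-1/\lambda}x),\qquad A(\nabla w)=-\frac{x\,w}{\lambda t}.
\]
The function $g$ is locally Lipschitz away from the origin, and $|\nabla g|$ is comparable to $|\xi|^{1-p'}$ near the origin. Therefore
\begin{equation}\label{threshold}
g\in W^{1,1}_\loc(\R^d)\iff p'<d+1\iff p>\frac{d+1}d.
\end{equation}

\begin{prop}\label{exist}
If $p>\frac{d+1}d$, then \eqref{sde} has a solution of finite energy with initial law $\delta_y$ and densities $w^y$.
\end{prop}

\begin{proof}
Let $y=0$ and $\xi=t^{-1/\lambda}x$. By \eqref{g}, $\varrho/|x|+|\nabla\varrho|\le C(t^{1/\lambda-1}|\xi|^{1-p'}+|x|/t)$. So, for every $\beta\in(0,1)$, the integrand in \eqref{growth} with $(a,u)=(\varrho,w)$ and the function $|A(\nabla w)|/(1+|x|)$ are at most
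\[
C\big(t^{1/\lambda-1}|\xi|^{1-p'}+t^{\beta/\lambda-1}|\xi|^\beta\big)w.
\]
For small $\beta$ this is integrable over $(0,T)\times\R^d$. Differentiating $\int\psi(t^{1/\lambda}\xi)F(\xi)\,d\xi$ in $t$ gives \eqref{weak}. Thus Theorem \ref{sp} applies.
\end{proof}

The next statement is the uniqueness of the fundamental solution in the energy class. For $p>2$ it goes back to \cite{KV,La}; see \cite{CQW} for related results with $p<2$. We include a proof, by the classical methods of reflection and mass comparison, because we need the whole range of $p$ and because the precise class of solutions matters.

\begin{prop}\label{marg}
Every solution to \eqref{sde} of finite energy with initial law $\delta_y$ has the densities $w^y$.
\end{prop}

\begin{proof}
Let $y=0$. By \eqref{fpe} and \eqref{ibp}, the density $u$ solves \eqref{pde} in distributions. Since $\int u(t)=1$, the Gagliardo--Nirenberg inequality gives $\int u(t)^{p(d+1)/d}\le C\int|\nabla u(t)|^p$, and $p(d+1)/d>\max(2,p)$. Hence
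\[
u\in L^p_\loc((0,\infty);W^{1,p}\cap L^2),\qquad \partial_tu\in L^{p'}_\loc((0,\infty);W^{-1,p'}),
\]
and so $u\in C((0,\infty);L^2)$. For $p>\max(1,\frac{2d}{d+2})$, such a weak solution and its spatial gradient are continuous \cite[Chapters III--V, VIII, IX]{DB}.

Let $H$ be an open half-space with $0\notin\overline H$, and let $\tilde u$ be the reflection of $u$ in $\partial H$. Then $u-\tilde u$ vanishes on $\partial H$. Test the difference of the two equations with $\one_H\min((u-\tilde u)_+/\eps,1)$, use the monotonicity of $A$, and let $\eps\to0$. For $0<s<t$ this gives
\[
\int_H(u-\tilde u)_+(t)\,dx\le\int_H(u-\tilde u)_+(s)\,dx\le\int_Hu(s)\,dx.
\]
The right hand side tends to $0$ as $s\to0$, so $u\le\tilde u$ in $H$. Moving $\partial H$ to the origin from either side, we see that $u(t)$ is invariant under all reflections fixing the origin. Thus $u(t)$ is radial.

Put $M_u(t,r)=\int_{|x|<r}u(t,x)\,dx$. For $r>0$ this function is $C^1$ in $t$ and $C^2$ in $r$, with
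\[
\partial_rM_u=c_dr^{d-1}u,\qquad \partial_tM_u=c_dr^{d-1}|\partial_ru|^{p-2}\partial_ru.
\]
The same holds for $w$. Fix $\tau>0$ and let $D(t,r)=M_u(t+\tau,r)-M_w(t,r)$. By Dini's theorem $D$ is continuous on $[t_1,t_2]\times[0,\infty]$ for $0<t_1<t_2$, and it vanishes at $r=0$ and $r=\infty$. Suppose that $D-\eps t$, with $\eps>0$, attains its maximum at a point $(t,r)$ with $t>t_1$. Then $0<r<\infty$, and at this point $\partial_rD=0$, $\partial_r^2D\le0$ and $\partial_tD\ge\eps$. The first two relations give $\partial_ru(t+\tau,r)\le\partial_rw(t,r)$, hence $\partial_tD\le0$, a contradiction. So $\max_rD(t,r)$ is nonincreasing in $t$.

For every $r_0>0$ we have $\max_rD(t,r)\le M_u(t+\tau,r_0)+1-M_w(t,r_0)$. Letting $t\to0$ and then $r_0\to0$ yields $D\le0$. Letting $\tau\to0$ gives $M_u\le M_w$. The roles of $u$ and $w$ can be exchanged, so $u=w$.
\end{proof}

\section{$p$-Brownian motion in the full range of exponents}\label{s4}

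We use the following notion from \cite{McK,RR}; see also \cite[Definition 5.1]{BRR}.

\begin{dfn}\label{defmarkov}
Let $\calp_0\subseteq\calp$. For $s\ge0$ and $\zeta\in\calp_0$ let $P_{s,\zeta}$ be a law on $C([s,\infty),\R^d)$ with marginals $\mu^{s,\zeta}_t\in\calp_0$ and $\mu_s^{s,\zeta}=\zeta$. The family $(P_{s,\zeta})$ is a \emph{nonlinear Markov process} if, for all $s\le r\le t$, $\zeta\in\calp_0$ and Borel sets $D$,
\[
P_{s,\zeta}(\pi_t\in D\mid\pi_\tau,\ s\le\tau\le r)=P_{r,\mu_r^{s,\zeta}}(\pi_t\in D\mid\pi_r=z)\big|_{z=\pi_r}\qquad P_{s,\zeta}\text{-a.s.}
\]
\end{dfn}

We take $\calp_0=\{w^y(\delta,x)dx:\ y\in\R^d,\ \delta\ge0\}$. Note that for $d\ge3$ the condition $p>\frac{d+1}d$ follows from our standing assumption on $p$.

\begin{theorem}\label{main}
Let $d\ge1$, $p>\frac{2d}{d+1}$, $p\ne2$ and $y\in\R^d$.
\begin{enumerate}
\item[\rm(i)] Let $d\ge2$ and $p>\frac{d+1}d$. Then \eqref{sde} has exactly one solution path law $P_y$ of finite energy with initial law $\delta_y$, and its densities are $w^y$. For $s,\delta\ge0$ and $\zeta=w^y(\delta,x)dx$, there is exactly one solution path law $P_{s,\zeta}$ on $[s,\infty)$ with marginals $w^y(\delta+t-s,x)dx$, $t\ge s$, namely the law of $(\pi_{\delta+t-s})_{t\ge s}$ under $P_y$. The family $(P_{s,\zeta})_{s\ge0,\zeta\in\calp_0}$ is a time-homogeneous nonlinear Markov process.
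\item[\rm(ii)] If $p\le\frac{d+1}d$, there is no solution of finite energy with initial law $\delta_y$.
\item[\rm(iii)] If $d=1$ and $p>2$, there are infinitely many solution path laws of finite energy with initial law $\delta_y$.
\end{enumerate}
\end{theorem}

Part (i) relies on Theorem \ref{liouville}, which is proved in the next section. It concerns the operator
\begin{equation}\label{L}
Lf=\divv(g\nabla f)-\lambda^{-1}\xi\cdot\nabla f,\qquad f\in C_c^\infty(\R^d).
\end{equation}
If $p>\frac{d+1}d$, then $Lf$ is integrable by \eqref{threshold}, and $F\,Lf=\divv(Fg\nabla f)$ by \eqref{g}.

\begin{proof}
We may assume $y=0$.

(i) By Propositions \ref{exist} and \ref{marg}, the first assertion follows from the second. After a shift of time, the solutions in the second assertion are the solutions on $[\delta,\infty)$ of
\begin{equation}\label{frozen}
dX=\nabla\varrho(t,X)\,dt+\sqrt{2\varrho(t,X)}\,dW
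\end{equation}
with marginals $w(t,x)dx$. One of them is obtained by restricting the solution from Proposition \ref{exist}.

\begin{claim}
Let $X^1,X^2$ be two such solutions, let $t_0\ge\delta$ with $t_0>0$, and let $G^i$ be bounded and $\mathcal F^i_{t_0}$-measurable. If the signed measures $\E[G^i;X^i(t)\in\cdot\,]$, $i=1,2$, agree for $t=t_0$, then they agree for all $t\ge t_0$.
\end{claim}

\noindent\emph{Proof of the Claim.} Put $\xi^i(\tau)=t^{-1/\lambda}X^i(t)$, where $t=t_0e^\tau$. This variable has density $F$ for every $\tau\ge0$. By It\^o's formula, $f(\xi^i(\tau))-\int_0^\tau Lf(\xi^i(\sigma))\,d\sigma$ is a martingale for $f\in C_c^\infty(\R^d)$. The difference $\mu_\tau$ of the two measures $\E[G^i;\xi^i(\tau)\in\cdot\,]$ therefore satisfies
\[
|\mu_\tau|\le CF\,d\xi,\qquad\int f\,d\mu_\tau=\int_0^\tau\!\!\int Lf\,d\mu_\sigma\,d\sigma.
\]
For $\alpha>0$ it follows that $\int_0^\infty e^{-\alpha\tau}\mu_\tau\,d\tau=vF\,d\xi$ with a bounded $v$, and that $\int(\alpha f-Lf)\,vF\,d\xi=0$. Theorem \ref{liouville} gives $vF=0$. By uniqueness of Laplace transforms and continuity in $\tau$, we get $\mu_\tau=0$ for all $\tau$. This proves the Claim.

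\medskip
We conclude by the standard induction, as in \cite{RR}. Suppose that $X^1$ and $X^2$ have the same joint law at the positive times $t_1<\dots<t_n$. Apply the Claim with $t_0=t_n$ and $G^i=f(X^i(t_1),\dots,X^i(t_n))$, for bounded measurable $f$. It shows that any later time can be added. By continuity of the paths, $X^1$ and $X^2$ have the same law.

Next apply the Claim with $X^1=X^2=X$ and $G^2=\E[G^1\mid X(t_0)]$. This gives $\E[f(X(t))\mid\mathcal F_{t_0}]=\E[f(X(t))\mid X(t_0)]$ for $t\ge t_0$. So each $P_{s,\zeta}$ has the simple Markov property, which is trivial at the initial time. By uniqueness, the restriction of $P_{s,\zeta}$ to $[r,\infty)$ is $P_{r,\mu_r^{s,\zeta}}$. These two facts give the identity in Definition \ref{defmarkov}. Time-homogeneity is clear from the description of $P_{s,\zeta}$.

(ii) By Proposition \ref{marg} such a solution would have the densities $w$. But $a[w](t)\notin W^{1,1}_\loc$ by \eqref{threshold}.

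(iii) Since $\varrho(t,0)=0$, we have
\[
\int_0^\infty(\varrho\psi')'w\,dx=\int_0^\infty\frac{x\,w}{\lambda t}\,\psi'\,dx=\frac d{dt}\int_0^\infty\psi\,w\,dx.
\]
By Theorem \ref{sp}, equation \eqref{frozen} has a solution $X^+\ge0$ with $X^+(0)=0$ and densities $2w\one_{x>0}$. Let $S$ be its first zero after time $1$. By \eqref{g}, the function $x\mapsto\varrho(t,x)x^{p'-2}$ is nonincreasing on $(0,\infty)$. If $S=\infty$ a.s., It\^o's formula would make $(X^+)^{p'-1}$ a nonnegative supermartingale on $[1,\infty)$. However, its expectation is $Ct^{(p'-1)/\lambda}$. Hence $\PP(S<\infty)>0$.

Enlarge $\mathcal F_0$ by two symmetric signs $\sigma_1,\sigma_2$, independent of everything else, with $\PP(\sigma_1\ne\sigma_2)=\theta\in[0,1]$. Let $\sigma(t)=\sigma_1$ for $t\le S$ and $\sigma(t)=\sigma_2$ for $t>S$. Since $X^+(S)=0$ and $\varrho$ is even, $X=\sigma X^+$ solves \eqref{frozen} with the Brownian motion $\int\sigma\,dW$. Its densities are $w$, so it is a solution to \eqref{sde} of finite energy. It takes both signs with probability $\theta\,\PP(S<\infty)$, so different $\theta$ give different laws.
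\end{proof}

In the range of Theorem \ref{main}(i) we call $(P_y)_{y\in\R^d}$ \emph{$p$-Brownian motion}. For $p>2$ it is the process of \cite{BRR}.

\section{A uniqueness result for the linearized equation}\label{s5}

The following theorem is the dual form of the $L^1$-uniqueness of the operator \eqref{L}. We refer to \cite{Eb} for this notion and for its study by ordinary differential equations.

\begin{theorem}\label{liouville}
Let $d\ge2$, $p>\frac{d+1}d$ and $\alpha>0$. If $v$ is bounded and measurable and $\int(\alpha f-Lf)\,vF\,d\xi=0$ for all $f\in C_c^\infty(\R^d)$, then $vF=0$ a.e.
\end{theorem}

\begin{proof}
Let $Y$ be a real spherical harmonic with eigenvalue $-\Lambda$. Since $d\ge2$, either $Y$ is constant or $\Lambda\ge1$. It suffices to show that the bounded function $z(r)=\int_{S^{d-1}}v(r\theta)Y(\theta)\,d\theta$ vanishes on $(0,r_*)$. Regard $F$ and $g$ as functions of $r$ and put $K=r^{d-1}Fg$. The test functions $f=\varphi(r)Y(\theta)$ with $\varphi\in C_c^\infty(0,r_*)$ give
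\[
(Kz')'=\big(\alpha r^{d-1}F+\Lambda Kr^{-2}\big)z\qquad\text{on }(0,r_*).
\]
In particular $z$ has a smooth version, and $J=Kzz'$ satisfies
\begin{equation}\label{J}
J'=K\big(z'^2+\Lambda r^{-2}z^2\big)+\alpha r^{d-1}Fz^2\ \ge\ \frac{2\sqrt\Lambda}r\,|J|+\alpha r^{d-1}Fz^2.
\end{equation}

We first show $J\le0$. If $J(r_0)>0$, then $(z^2)'\ge2J(r_0)/K$ on $(r_0,r_*)$. On this interval $K\le C(r_*-r)$ if $p>2$, and $K\le Cr^{d+1-p/(2-p)}\le Cr$ if $p<2$. So $1/K$ is not integrable there, and $z$ would be unbounded.

Now we show $J\ge0$. Let $\Lambda\ge1$ and suppose $J(r_0)<0$. By \eqref{J}, the function $r^2J$ is nondecreasing, so $-J\ge r_0^2|J(r_0)|r^{-2}$ on $(0,r_0)$. There $K\le Cr^{d+1-p'}\le C$ by \eqref{threshold}. Thus $-(z^2)'=-2J/K$ is at least a positive multiple of $r^{-2}$, and again $z$ would be unbounded.

If $Y$ is constant, then $Kz'(r)=c_0+\alpha\int_0^rs^{d-1}Fz\,ds$ for some $c_0$. In this case we may also test with $\varphi\in C_c^\infty([0,r_*))$ equal to $1$ near $0$, and obtain
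\[
0=\int_0^{r_*}\big(\alpha r^{d-1}F\varphi z+K\varphi'z'\big)\,dr=-c_0.
\]
So $J(0+)=0$, and $J\ge0$ by \eqref{J}.

In both cases $J\equiv0$, and \eqref{J} gives $z\equiv0$.
\end{proof}

\section{Solutions of infinite energy}\label{s6}

\subsection{The non-uniqueness theorem}

In this section we assume in addition that $p>\frac{d+1}d$. In particular, $d\ge2$ if $p<2$.

\begin{theorem}\label{wild}
Let $p>\max(\frac{2d}{d+1},\frac{d+1}d)$ and $p\ne2$.
\begin{enumerate}
\item[\rm(i)] Let $y\in\R^d$, $\eps>0$, and let $O\subset\{w^y>0\}$ be a nonempty open subset of $(0,\infty)\times\R^d$. There are infinitely many solutions to \eqref{sde} with initial law $\delta_y$ and pairwise different densities $u$, such that $u$ is continuous on $(0,\infty)\times\R^d$,
\[
|u-w^y|\le\eps\,w^y\one_O,\qquad a[u]\in L^1_\loc((0,\infty);W^{1,1}_\loc(\R^d)),
\]
and $u(t)-w^y(t)\in C^\infty(\R^d)$ for a.e.\ $t$. If $p>2$, these solutions are integrable.
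\item[\rm(ii)] If $p>2$, every $\nu\in\calp$ is the initial law of infinitely many path laws of integrable solutions.
\item[\rm(iii)] If $p>2$ and $d\ge2$, the path laws of integrable solutions with initial law $\nu\in\calp$ are weakly dense in the set of all probability measures on $C([0,\infty),\R^d)$ with initial law $\nu$.
\end{enumerate}
\end{theorem}

\begin{rem}
For $p>2$ the densities in (i) satisfy \eqref{weak} with $|\nabla u|\in L^{p-1}_\loc$, so they solve \eqref{pde} in the sense of \cite[Definition 2.1]{BRR}. The uniqueness of $w^y$ stated in \cite[Proposition 4.1(iii)]{BRR} therefore needs an extra condition, such as finite energy. The proof of the main theorem of \cite{BRR} does not use that statement.
\end{rem}

We deduce Theorem \ref{wild} from an approximation result. For an open set $U\subset(0,\infty)\times\R^d$, let $\cals(U)$ be the space of functions whose spatial derivatives of all orders $\ge0$ exist and are continuous on $U$.

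\begin{dfn}\label{defsub}
A \emph{subsolution} with initial law $\nu$ is a triple $(\bar u,U,R)$ with the following properties.
\begin{enumerate}
\item[(a)] Each $\bar u(t)$, $t>0$, is a probability density, and $\bar u,\nabla\bar u$ are continuous on $(0,\infty)\times\R^d$. Moreover, $a[\bar u]\in L^1_\loc((0,\infty);W^{1,1}_\loc)$, $A(\nabla\bar u)\in L^1_\loc([0,\infty)\times\R^d)$, and the pair $(a[\bar u],\bar u)$ satisfies \eqref{growth}.
\item[(b)] The set $U\subset\{\bar u>0\}$ is open and $\bar u\in\cals(U)$. The measurable vector field $R$ vanishes outside $U$, and
\[
\|R\|:=\int_U\omega\,|R|\,dx\,dt<\infty,\qquad\text{where }\ \omega:=e^{-t}\big(1+e^{-|x|}/\bar u\big).
\]
\item[(c)] Equation \eqref{weak} holds for $\bar u$ with $A(\nabla\bar u)+R$ in place of $A(\nabla\bar u)$.
\end{enumerate}
\end{dfn}

\begin{prop}\label{hprinciple}
Let $(\bar u,U,R)$ be a subsolution with initial law $\nu$, and let $\eps\in(0,1)$. Then \eqref{sde} has a solution with initial law $\nu$ whose density $u$ is continuous and satisfies \eqref{weak} and $|u-\bar u|\le\eps\bar u\one_U$. Moreover, $a[u]\in L^1_\loc((0,\infty);W^{1,1}_\loc)$, and $u(t)-\bar u(t)\in C^\infty(\R^d)$ for a.e.\ $t$. If $\bar u$ satisfies \eqref{locint} with $K=\R^d$, the solution is integrable.
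\end{prop}

The proposition is proved in Sections \ref{s62} and \ref{s63}.

\begin{proof}[Proof of Theorem \ref{wild}]
(i) Choose an open ball $U$ with $\overline U\subset O\setminus\{x=y\}$. On $\overline U$ the function $w^y$ is smooth and $\nabla w^y\ne0$. Take $\Psi\in C_c^\infty(U;\R^d)$ with $\divv\Psi\not\equiv0$, and set
\[
\bar u=w^y+\delta\divv\Psi,\qquad R=\delta\,\partial_t\Psi+A(\nabla w^y)-A(\nabla\bar u).
\]
For small $\delta>0$ this is a subsolution, by the proof of Proposition \ref{exist}. Proposition \ref{hprinciple}, with $\delta^2$ in place of $\eps$, gives densities $u_\delta=w^y+\delta\divv\Psi+O(\delta^2)\one_U$. For small $\delta$ they have the required properties. They differ from $w^y$ and converge to it as $\delta\to0$, so infinitely many of them are distinct.

(ii) Let $\phi$ be the probability density which is proportional to $\exp(-1/(1-|x|^2))$ on the unit ball and vanishes outside. Since $m>1$, we have $|\nabla\phi|^m\le C\phi$. Put
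\[
k(t)=1+t^{1/\lambda-1},\qquad r(t)=r_0\min(1,t^{1/\lambda}),\qquad r_0\in(0,1].
\]
Let $Z$ be any process with initial law $\nu$ and locally absolutely continuous paths such that $|\dot Z|\le Ck$ for a deterministic constant $C$. Let $V$ be independent of $Z$ with density $\phi$, and let
\[
\bar u(t,x)=\E\big[r(t)^{-d}\phi\big((x-Z(t))/r(t)\big)\big]
\]
be the density of $Z(t)+r(t)V$. We check that $\bar u$ gives a subsolution with $U=\{\bar u>0\}$.

Clearly $\bar u\in\cals((0,\infty)\times\R^d)$. The chain rule for $\psi(Z+rV)$ gives
\[
\int\psi\,\bar u(t)\,dx=\int\psi\,d\nu+\int_0^t\!\!\int j\cdot\nabla\psi\,dx\,ds\qquad\text{with }|j|\le Ck\bar u.
\]
By Jensen's inequality and $d-(d+1)m=1-\lambda$, we have $|\nabla\bar u|^m\le Cr^{1-\lambda}\bar u\le Ck\bar u$. So $R=-j-A(\nabla\bar u)$ satisfies $|R|\le Ck\bar u$, and $\|R\|<\infty$.

For fixed $t$, tile $\R^d$ by cubes $Q$ of side $r=r(t)$. The functions $x\mapsto r^{d+1}\nabla\bar u(t,x_0+rx)$ are bounded in every $C^n$, uniformly in $t$ and $x_0$. Hence $a[\bar u]\le Cr^{2-\lambda}$, and Lemma \ref{roots} below gives $\int_Q|\nabla a[\bar u]|\,dx\le Cr^{d+1-\lambda}$. Also $\sum_Q\sup_Q\bar u\le Cr^{-d}$. Therefore
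\[
\int\big(a[\bar u]+|\nabla a[\bar u]|\big)\bar u\,dx\le Cr^{1-\lambda}\le Ck(t).
\]
Thus, for every $\eps\in(0,1)$, Proposition \ref{hprinciple} gives an integrable solution $X$ with initial law $\nu$ and
\begin{equation}\label{close}
(1-\eps)\bar u\le u\le(1+\eps)\bar u.
\end{equation}
Take $Z(t)=Z(0)+tz$. As $z$ ranges over $\R^d$, the resulting laws of $X(1)$ are not tight, so there are infinitely many of them.

(iii) Let $Y$ be a continuous process with initial law $\nu$, and let $T>0$ and $\eps\in(0,1)$. Tile $\R^d$ by half-open cubes of diameter $\eps$, and let $b$ be the centre of the cube containing $Y(0)$. There are a small $t_0>0$ and a random path $\gamma$ on $[0,T]$, with countably many values $\gamma_j$, such that:
\begin{itemize}
\item $\gamma=b$ on $[0,t_0]$, and $\PP(\sup_{[0,T]}|Y-\gamma|>\eps)<\eps$;
\item finitely many $\gamma_j$ are polygonal and the others are constant;
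\item $\gamma_i(t)\ne\gamma_j(t)$ for $i\ne j$ and $t\in(t_0,T]$.
\end{itemize}
Indeed, outside an event of probability less than $\eps$, the path $Y|_{[0,T]}$ lies in a fixed compact set. On that exceptional event put $\gamma\equiv b$. Otherwise interpolate $Y$ linearly at the multiples of a small $t_0=T/n$, replace the first two vertices by $b$, and round the others to a fine lattice. This leaves finitely many polygons. Since $d\ge2$, a generic small displacement of their rounded vertices ensures the third property.

Let $Z(t)=Y(0)+(t/t_0)^{1/\lambda}(b-Y(0))$ for $t\le t_0$, and $Z(t)=\gamma(\min(t,T))$ for $t\ge t_0$. Fix $t_1>t_0$ close to $t_0$, and then $r_0\le\eps$ so small that the following holds. For $0<t\le t_1$, the ball of radius $2r(t)$ about $Z(t)$ lies in the cube with centre $b$. For $t_1\le t\le T$, the points $\gamma_j(t)$ are at mutual distance at least $3r_0$.

Let $X$ be a solution with \eqref{close}. Almost surely $X(t)\in\supp\bar u(t)$ for all rational $t>0$. By continuity, $X$ stays in one cube during $(0,t_1]$. During $[t_1,T]$ it stays within distance $r(t)$ of one path $\gamma_J$, and this path starts in the same cube. Hence $\sup_{[0,T]}|X-\gamma_J|\le\eps$. By \eqref{close} at time $T$, we have $\PP(J=j)\ge(1-\eps)\PP(\gamma=\gamma_j)$ for all $j$. So the laws of $X$ and $Y$ on $C([0,T],\R^d)$ are at Prokhorov distance at most $3\eps$. As $T$ and $\eps$ were arbitrary, (iii) follows.
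\end{proof}

\subsection{The building block}\label{s62}

The first lemma controls the drift near critical points. It is a variant of a lemma of Colombini, Jannelli and Spagnolo \cite{CJS} on roots of smooth functions, and is proved in Appendix \ref{appA}.

\begin{lem}\label{roots}
Let $Q$ be a closed cube, $\beta>0$, and let $k>\max(1,2/\beta)$ be an integer. The map $f\mapsto|f|^\beta$ is continuous from $C^k(Q;\R^n)$ to $W^{1,1}(Q)$ and is bounded on bounded sets.
\end{lem}

The second lemma is where the nonlinearity enters. For $p=2$ its integral would always be at least $1$. The argument for $p>2$ is a staircase in the spirit of \cite{Fa,CT}.

\begin{lem}\label{block}
There is $\Phi\in C_c^\infty((0,1)^{1+d})$ such that
\[
\int_{(0,1)^{1+d}}\big|(1+\partial_t\Phi)e_1-A(\nabla\partial_1\Phi)\big|\,dx\,dt\le\frac1{100}.
\]
\end{lem}

\begin{proof}
For $s,\sigma\in\R$ and a nonempty bounded open set $D\subset\R^{1+d}$, let
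\[
q_D(s,\sigma)=\inf_{\Phi\in C_c^\infty(D)}\frac1{|D|}\int_D\big|(\sigma+\partial_t\Phi)e_1-A(se_1+\nabla\partial_1\Phi)\big|\,dx\,dt.
\]
Write $q$ for $q_D$ with $D=(0,1)^{1+d}$. We show that $q(0,1)=0$.

The mean value above is invariant under translations and under the rescaling $\ell^2\Phi(t/\ell^2,x/\ell)$. Any $D$ can be filled, up to arbitrarily small measure, by finitely many disjoint rescaled copies of a given rectangle. Hence $q_D\le q$, with equality if $D$ is a product of intervals. The choice $\Phi=0$ and the substitution $c\,\Phi(c^{m-1}t,x)$ now give
\begin{equation}\label{qprop}
0\le q(s,\sigma)\le\big|\sigma-|s|^{m-1}s\big|,\qquad q(cs,c^m\sigma)=c^mq(s,\sigma)\quad(c>0).
\end{equation}

Next, $q$ is convex in each variable separately. Let $s=\mu s_1+(1-\mu)s_2$ with $\mu\in(0,1)$, and let $\delta>0$ be small. Mollifying a step function of mean zero, we find a smooth $1$-periodic $H$ such that $H''$ lies between $s_1-s$ and $s_2-s$ and equals these values on intervals of lengths $\mu-\delta$ and $1-\mu-\delta$. Let $\chi\in C_c^\infty((0,1)^{1+d};[0,1])$ equal $1$ on a cube of volume $1-\delta$, and put $\Phi_n=n^{-2}\chi H(nx_1)$. For large $n$ the integrand belonging to $\Phi_n$ is bounded independently of $\delta$. Moreover,
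\[
se_1+\nabla\partial_1\Phi_n=s_ie_1,\qquad\partial_t\Phi_n=0
\]
on disjoint open sets $D_1,D_2$ of measures $\mu+O(\delta)$ and $1-\mu+O(\delta)$. Adding to $\Phi_n$ almost optimal functions for $q_{D_i}(s_i,\sigma)$ yields
\[
q(s,\sigma)\le\mu\,q(s_1,\sigma)+(1-\mu)\,q(s_2,\sigma)+O(\delta).
\]
Convexity in $\sigma$ follows in the same way with $\Phi_n=n^{-1}\chi H'(nt)$.

By \eqref{qprop}, $q(1,1)=0$. So convexity in $s$ gives, for every $b>0$,
\begin{equation}\label{q01}
q(0,1)\le\frac{q(-b,1)}{1+b}\le\frac{1+b^m}{1+b}.
\end{equation}
If $m<1$, let $b\to\infty$. If $m>1$, write $(-b,1)$ as a convex combination of $(1,1)$ and $(-2b,1)$. Then write $(-2b,1)$ as a convex combination of $(-2b,-(2b)^m)$, where $q$ vanishes, and $(-2b,2^m)$, where $q$ equals $2^mq(-b,1)$. This gives
\[
q(-b,1)\le\frac{1+b}{1+2b}\,q(-2b,1)\le\frac{1+b}{1+2b}\cdot\frac{1+(2b)^m}{1+b^m}\,q(-b,1).
\]
The product of the two fractions is $1-b+o(b)$ as $b\to0$. So $q(-b,1)=0$ for small $b$, and $q(0,1)=0$ by \eqref{q01}.
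\end{proof}

\subsection{Proof of Proposition \ref{hprinciple}}\label{s63}

A \emph{box} is a set $B=I\times Q$, where $I\subset(0,\infty)$ is a compact interval and $Q$ is a closed cube of any orientation and of side at most $1$. A \emph{potential} is a compactly supported Lipschitz vector field on $(0,\infty)\times\R^d$ with components in $\cals((0,\infty)\times\R^d)$. The next lemma removes most of a constant error on one box. Its constant depends neither on $u$ nor on $h$.

\begin{lem}\label{step}
There is $C_0=C_0(d,p)$ with the following property. Let $B=I\times Q$ be a box, and let $u$ be of class $\cals$ near $B$, with $\nabla u\neq0$ on $B$ if $p<2$. Let $e$ be a unit vector parallel to an edge of $Q$, and let $N,h>0$ and $n\in\mathbb N$. Then there is a potential $\Psi$, supported in the interior of $B$, such that $v=\divv\Psi$ satisfies
\begin{align}
\int_B\big|Ne+\partial_t\Psi+A(\nabla u)-A(\nabla u+\nabla v)\big|&\le\tfrac1{16}N|B|,\label{st1}\\
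\int_B|\nabla v|^m&\le C_0N|B|,\label{st2}\\
\big\|a[u+v]-a[u]\big\|_{L^1(I;W^{1,1}(Q))}&\le C_0N|B|/h.\label{st3}
\end{align}
Moreover, $|v|\le h$, and $\|v(t)\|_{C^n}\le1/n$ outside a set of times of measure at most $1/n$.
\end{lem}

\begin{proof}
After an orthogonal change of variables, $e=e_1$ and $Q$ is parallel to the axes. Fix $\Phi$ as in Lemma \ref{block}, and put $\eta=h/(2+2\|\partial_1\Phi\|_\infty)$. Fix a box $B'=I'\times Q'$ in the interior of $B$ with $|B\setminus B'|\le|B|/100$. Let $\chi=\chi(x)$ be smooth, with values in $[0,1]$, supported in the interior of $Q$ and equal to $1$ near $Q'$. We let $\ell\to0$ through values for which $Q'$ is tiled by cubes of side $\ell$, and set
\[
s=\eta/\ell,\qquad\tau=\eta\ell\,s^{-m},\qquad\tau'=\eta\ell/N.
\]
Then $\tau/\tau'=Ns^{-m}\to0$.

\emph{Construction.} Place $\lfloor|I'|/\tau'\rfloor$ consecutive intervals of length $\tau'$, called periods, in $I'$. In the middle of each period place a closed \emph{active} interval of length $\tau$. Let $\gamma(t)=s^m$ on the active intervals, $\gamma=0$ on the rest of the periods, and $\gamma=N$ elsewhere. The mean of $\gamma$ over each period is $N$. So $\Gamma(t)=\int_0^t(\gamma-N)$ is supported in $I'$, and $|\Gamma|\le\eta\ell$.

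A \emph{cell} is the product of an active interval and a tile. The union $E$ of all cells satisfies
\begin{equation}\label{E}
s^m|E|\le N|B'|,\qquad s^m|E|\to N|B'|.
\end{equation}
On the cell with lower corner $(t_0,x_0)$ let $\Phi_\ell=\eta\ell\,\Phi\big(\frac{t-t_0}\tau,\frac{x-x_0}\ell\big)$, and let $\Phi_\ell=0$ outside $E$. Define
\[
\Psi_0=(\Gamma\chi+\Phi_\ell)e_1,\qquad v_0=\divv\Psi_0=\Gamma\partial_1\chi+\partial_1\Phi_\ell.
\]

\emph{The flux.} On $E$, with the derivatives of $\Phi$ taken at the rescaled point,
\[
v_0=\eta\,\partial_1\Phi,\qquad\nabla v_0=s\nabla\partial_1\Phi,\qquad Ne_1+\partial_t\Psi_0=s^m(1+\partial_t\Phi)e_1.
\]
The map $A$ is continuous and $m$-homogeneous, and $\nabla u/s\to0$ uniformly. So the integrand in \eqref{st1} for $\Psi_0$ equals
\[
s^m\big(|(1+\partial_t\Phi)e_1-A(\nabla\partial_1\Phi)|+o(1)\big)\qquad\text{uniformly on }E.
\]
Outside $E$ we have $v_0=\Gamma\partial_1\chi$, which tends to $0$ uniformly with all its spatial derivatives. There
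\[
Ne_1+\partial_t\Psi_0=\big(N(1-\chi)+\gamma\chi\big)e_1.
\]
The function in brackets is nonnegative, and its integral over $B\setminus E$ is $N|B|-s^m|E|$. By \eqref{E}, the upper limit of the left hand side of \eqref{st1} is thus at most
\begin{equation}\label{fifty}
\tfrac1{100}N|B'|+N|B\setminus B'|\le\tfrac1{50}N|B|.
\end{equation}
The same formulas give \eqref{st2} and $|v_0|\le h/2+o(1)$. They also give the last assertion of the lemma, since the active times have total measure $O(s^{-m})$. Up to here the argument is valid for all $p$.

\emph{The drift.} Let $p>2$, and take $\Psi=\Psi_0$ and $v=v_0$. By Lemma \ref{roots}, $a[u+v]$ and $a[u]$ belong to $L^1(I;W^{1,1}(Q))$. Their difference vanishes near $\partial Q$, so by Poincar\'e's inequality it suffices to estimate its gradient. By Lemma \ref{roots} and dominated convergence, $a[u+\Gamma\partial_1\chi]\to a[u]$ in $L^1(I;W^{1,1}(Q))$. So the contribution of $B\setminus E$ tends to $0$. Also $\int_E|\nabla a[u]|\to0$, since $|E|\to0$.

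For an active time $t$ and a tile $x_0+[0,\ell]^d$, the function
\[
x\mapsto s^{-1}\nabla(u+v)(t,x_0+\ell x),\qquad x\in[0,1]^d,
\]
differs from a time slice of $\nabla\partial_1\Phi$ by $O(1/s)$ in every $C^k$. For small $\ell$, Lemma \ref{roots} therefore bounds the integral of $|\nabla a[u+v]|$ over the tile by $Cs^{p-2}\ell^{d-1}$, with $C=C(d,p)$. Hence
\[
\int_E|\nabla a[u+v]|\le C\,\frac{s^{p-2}}\ell\,|E|=C\,\frac{s^m|E|}\eta\le C\,\frac{N|B|}\eta.
\]
This proves \eqref{st3} for small $\ell$. For $p<2$ the potential $\Psi_0$ has to be modified, which is done in Appendix \ref{appB}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hprinciple}]
The weight $\omega$ and the norm $\|\cdot\|$ are always those defined by $\bar u$. Starting from $(u_0,R_0)=(\bar u,R)$, we construct pairs $(u_n,R_n)$ satisfying Definition \ref{defsub}(c), with $R_n=0$ outside $U$, $u_n\in\cals(U)$, $a[u_n]\in L^1_\loc((0,\infty);W^{1,1}_\loc)$ and $\|R_n\|\le4^{-n}\|R\|$.

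\emph{The iteration.} Let $(u_n,R_n)$ be given. If $R_n=0$, we leave the pair unchanged. Otherwise choose finitely many disjoint boxes $B_i\subset U$, numbers $N_i>0$ and unit vectors $e^i$ parallel to a spatial edge of $B_i$, such that
\[
\Big\|R_n-\sum_iN_ie^i\one_{B_i}\Big\|\le\tfrac1{16}\|R_n\|,
\]
and such that $\omega$ and $\bar u$ vary by at most a factor $2$ on each $B_i$. To do so, approximate $R_n$ by a step function and nearly exhaust each step by small boxes of the right orientation. If $p<2$, the relatively closed set $\{\nabla u_n=0\}$ is a null set because $a[u_n]$ is locally integrable, and we choose the boxes in its complement. We then have
\begin{equation}\label{sum}
\sum_iN_i|B_i|\max_{B_i}\omega\le3\|R_n\|.
\end{equation}
Apply Lemma \ref{step} to $u_n$ on each $B_i$, with $h=\eps2^{-n-1}\min_{B_i}\bar u$ and with a sufficiently large integer. Let $\Psi$ be the sum of the resulting potentials, and put
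\[
v_n=\divv\Psi,\qquad u_{n+1}=u_n+v_n,\qquad R_{n+1}=R_n+\partial_t\Psi+A(\nabla u_n)-A(\nabla u_{n+1}).
\]
Property (c) is preserved, since $\int\psi\,v_n(t)\,dx=-\int_0^t\!\int\partial_t\Psi\cdot\nabla\psi\,dx\,ds$. By \eqref{st1} and \eqref{sum},
\[
\|R_{n+1}\|\le\tfrac1{16}\|R_n\|+\tfrac3{16}\|R_n\|=\tfrac14\|R_n\|.
\]
We have $|v_n|\le\eps2^{-n-1}\bar u\one_U$ and $\int v_n(t)\,dx=0$. By the choice of the integer, $\|v_n(t)\|_{C^n}\le2^{-n}$ outside a set of times of measure $2^{-n}$. Put $d_n=a[u_{n+1}]-a[u_n]$. Since $\omega\ge e^{-t}$ and $\omega\bar u=e^{-t}(\bar u+e^{-|x|})$, the estimates \eqref{st2}, \eqref{st3} and \eqref{sum} give
\begin{align}
\iint e^{-t}|\nabla v_n|^m\,dx\,dt&\le3C_0\,4^{-n}\|R\|,\label{it1}\\
\iint e^{-t}\big(\bar u+e^{-|x|}\big)\big(|d_n|+|\nabla d_n|\big)\,dx\,dt&\le12C_0\,\eps^{-1}2^{-n}\|R\|.\label{it2}
\end{align}

\emph{The limit.} The series $u=\bar u+\sum_nv_n$ converges locally uniformly, and in $L^1(\R^d)$ for each $t>0$. So $u$ is continuous, $|u-\bar u|\le\eps\bar u\one_U$, and each $u(t)$ is a probability density. By the Borel--Cantelli lemma, for a.e.\ $t$ the series $\sum_nv_n(t)$ converges in every $C^k(\R^d)$. For these $t$, the function $u(t)-\bar u(t)$ is smooth and $\nabla u_n(t)\to\nabla u(t)$ pointwise.

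By \eqref{it1}, $\iint e^{-t}|\nabla u_n-\nabla u|^m\to0$. Hence $A(\nabla u_n)\to A(\nabla u)$ in $L^1_\loc([0,\infty)\times\R^d)$. Since also $R_n\to0$ in this space, $u$ satisfies \eqref{weak}. By \eqref{it2}, $a[u_n]$ converges in $L^1_\loc((0,\infty);W^{1,1}_\loc)$. Its limit is $a[u]$ by the pointwise convergence of the gradients, and
\[
\iint e^{-t}\,\bar u\,\big(|a[u]-a[\bar u]|+|\nabla a[u]-\nabla a[\bar u]|\big)\,dx\,dt<\infty.
\]
As $u\le2\bar u$, the pair $(a[u],u)$ inherits \eqref{growth} from $(a[\bar u],\bar u)$. It also inherits \eqref{locint} with $K=\R^d$ if that holds for $\bar u$. By \eqref{ibp}, $u$ satisfies \eqref{fpe} with $a=a[u]$. Theorem \ref{sp} now gives the required solution to \eqref{sde}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{roots}}\label{appA}

We may assume $Q=[0,1]^d$. Let $\varphi\in C^k([0,1])$ have norm at most $M$, and let $\delta\in(0,1]$. Divide $[0,1]$ into $\lceil\delta^{-1/k}\rceil$ equal intervals. On each such interval $J$, a Taylor polynomial $P$ of degree $k-1$ satisfies $|\varphi-P|\le M\delta$ and $\int_J|\varphi'-P'|\le M\delta$. Since $P$ has at most $k$ intervals of monotonicity, the integral of $|P'|$ over $\{|P|\le(1+M)\delta\}$ is at most $2k(1+M)\delta$. Summing over $J$ gives
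\[
\int_{\{|\varphi|\le\delta\}}|\varphi'|\le C(k,M)\,\delta^{1-1/k}.
\]
Apply this to $\varphi=|f|^2$ on lines parallel to the axes, and sum over the levels $2^{-j}\delta$, $j\ge0$. Since $\beta/2>1/k$, we obtain
\begin{equation}\label{small}
\int_{\{0<\varphi\le\delta\}}\varphi^{\beta/2-1}|\nabla\varphi|\,dx\le C\delta^{\beta/2-1/k},
\end{equation}
uniformly for $f$ in a bounded subset of $C^k$.

Let $\theta$ be smooth, equal to $0$ near $0$ and equal to $1$ on $[1,\infty)$. Put $H_\delta(r)=r^{\beta/2}\theta(r/\delta)$, so that $|H_\delta'(r)|\le Cr^{\beta/2-1}$. Each map $f\mapsto H_\delta(|f|^2)$ is continuous from $C^k$ to $W^{1,1}$ and bounded on bounded sets. By \eqref{small}, these maps are Cauchy in $W^{1,1}$ as $\delta\to0$, uniformly on bounded sets. Their limit is $f\mapsto|f|^\beta$, which therefore has both properties.\hfill$\Box$

\section{Proof of Lemma \ref{step} for $p<2$}\label{appB}

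Here $d\ge2$ and $1<3-p<d$. We keep the notation from the proof of Lemma \ref{step}. The coefficient $a[u+v]$ is now singular where the gradient vanishes, so we put the gradient in general position by a random perturbation. Let $\Psi=\Psi_0+\Psi_1+\Psi_2$ and $v=\divv\Psi$, where
\[
\Psi_1=\eta\ell\,\vartheta(t)\,\psi(x)\,M(x/\ell),\qquad\Psi_2=\tfrac12\tilde\chi(t,x)\,|x|^2\zeta.
\]
The ingredients are as follows.
\begin{itemize}
\item The field $M$ has components $M_i(x)=\alpha_i\cos x_i+\beta_i\sin x_i$, so that $\nabla\divv M=-M$.
\item The pairs $(\alpha_i,\beta_i)$ are uniformly distributed on the disc of radius $\delta_0$, and $\zeta\in\R^d$ is uniformly distributed on the ball of radius $\delta_1$. All are independent.
\item The smooth function $\psi$ equals $1$ near $Q'$, is supported within distance $\ell$ of $Q'$, and satisfies $|D^j\psi|\le C_j\ell^{-j}$.
\item $\vartheta(t)=(1-\dist(t,I_{\rm act})/(\ell\tau))_+$, where $I_{\rm act}$ is the set of active times.
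\item The smooth function $\tilde\chi$ is supported in the interior of $B$ and equals $1$ near $B'$.
\end{itemize}
We first choose $\delta_0$ small, depending only on $d$ and $p$, then $\delta_1$, and finally $\ell$.

Let $E'=\supp(\vartheta\psi)\setminus E$. This set is covered by products of time intervals and cubes of side $\ell$, of total volume $O(\ell s^{-m})$. For small $\ell$ we have $\chi=\tilde\chi=1$ near $E\cup E'$, and
\[
\nabla(u+v)=s(\nabla\partial_1\Phi-M)+\nabla u+\zeta\quad\text{on }E,\qquad\nabla(u+v)=G+\zeta\quad\text{on }E',
\]
where $G=\nabla u+\nabla\divv\Psi_1$. On each of the covering cubes, $s^{-1}G(t,x_0+\ell\,\cdot)$ is bounded in every $C^k$, uniformly in $\ell$. Outside $E\cup E'$, the function $v=\Gamma\partial_1\chi+\divv\Psi_2$ and each of its spatial derivatives are $O(\ell+\delta_1)$. Since $|\nabla u|$ is bounded below on $B$, both $A(\nabla u+\nabla v)-A(\nabla u)$ and $\nabla(a[u+v]-a[u])$ are $O(\ell+\delta_1)$ there.

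\emph{The flux.} We have $\partial_t\Psi_2=O(\delta_1)$. As there are at most $|I|/\tau'$ active intervals,
\[
\int_B|\partial_t\Psi_1|\le C\delta_0\,\eta\ell\,|Q|\,\frac{|I|}{\tau'}=C\delta_0N|B|.
\]
Since $A$ is H\"older continuous with exponent $m$, the term $sM$ changes the integral over $E$ in \eqref{st1} by at most $C\delta_0^mN|B|$. On $E'$ we have $\nabla v=O(s)$, so $\int_{E'}|\nabla v|^m=O(\ell)$. In view of \eqref{fifty}, all assertions of the lemma except \eqref{st3} therefore hold for every value of the random parameters.

\emph{The drift.} Where $\nabla(u+v)\ne0$, we have
\[
|\nabla a[u+v]|\le\Theta:=|\nabla(u+v)|^{p-3}\,|D^2(u+v)|.
\]
At each point, the random vector $M(x/\ell)$ has a density bounded by $C\delta_0^{-d}$. Since $3-p<d$, it follows that $\E|\nabla(u+v)|^{p-3}\le Cs^{p-3}$ on $E$. For small $\ell$ we also have $|D^2(u+v)|\le Cs/\ell$ on $E$. Both constants depend only on $d$ and $p$. Hence
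\[
\E\int_E\Theta\le C\,\frac{s^{p-2}}\ell\,|E|\le C\,\frac{N|B|}\eta.
\]
On $E'$ we average over $\zeta$. Since $p-3<m/2-1<0$, for each component $G_i$ of $G$ we have
\[
\E_\zeta|G+\zeta|^{p-3}\le C(\delta_1)(1+|G|)^{p-3}\le C(\delta_1)|G_i|^{m/2-1}.
\]
Also $\nabla G_i=0$ a.e.\ on $\{G_i=0\}$. So $\E_\zeta\Theta\le C(\delta_1)\sum_i\big|\nabla|G_i|^{m/2}\big|$ a.e.\ on $E'$. By Lemma \ref{roots}, the mean of the right hand side over each covering cube is $O(s^{m/2}/\ell)$. Thus $\E\int_{E'}\Theta=O(s^{-m/2})\to0$.

Averaging over $\zeta$ also shows $\E\int_Ba[u+v]<\infty$. Hence there are values of the parameters for which $a[u+v]\in L^1(B)$ and $\int_{E\cup E'}\Theta\le CN|B|/\eta$. For these values, approximation by $(\delta+|\nabla(u+v)|^2)^{(p-2)/2}$ and dominated convergence show that $a[u+v]\in L^1(I;W^{1,1}(Q))$, with the pointwise gradient as weak gradient. Finally $\int_{E\cup E'}|\nabla a[u]|\to0$, and \eqref{st3} follows from Poincar\'e's inequality.\hfill$\Box$

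\end{document}
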